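\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Short proofs for Helly numbers of exponential lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ambrus, Balko, Frankl, Jung, and Nasz\'odi showed that the exponential lattice $\{\alpha^n \colon n \in \mathbb{N}_0\}^2$ has a finite Helly number for each $\alpha>1$, equal to $5$ if $\alpha \geq 2$ and to $7$ if $\frac{1+\sqrt5}{2} \leq \alpha<2$.
We give a one-page proof of their upper bounds, based on a projective symmetry of the lattice.
It also yields the later bound of Arun and Dillon, and it lowers the estimate for $\alpha=1+\frac1x$ from $O(x\log x)$ to $O(x)$.

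The same five authors proved that $\{\alpha^n \colon n \in \mathbb{N}_0\} \times \{\beta^n \colon n \in \mathbb{N}_0\}$ has a finite Helly number exactly when $\log_\alpha(\beta)$ is rational.
We give a short proof of this theorem as well, with no use of continued fractions.
\end{abstract}

\section{Introduction}

By \emph{Helly's theorem}~\cite{helly}, a finite family of convex sets in $\mathbb{R}^d$ has a common point provided that every subfamily of size at most $d+1$ has one.
Asking for the common points to come from a prescribed set leads to the following notion.

The \emph{Helly number} $H(S)$ of $S \subseteq \mathbb{R}^d$ is the least positive integer $N$ with this property: whenever all subfamilies of size at most $N$ of a finite family of convex sets have a common point in $S$, so does the whole family.
We put $H(S)=\infty$ if no integer has this property.
The best-known example is $H(\mathbb{Z}^d)=2^d$, due to Doignon~\cite{doignon}.

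For discrete sets, Helly numbers can be read off from polytopes.
A convex polytope $P$ is \emph{empty in $S$} if $P \cap S$ is exactly the vertex set of $P$.
Let $h(S)$ be the supremum of the numbers of vertices of such polytopes.

\begin{proposition}[Hoffman~\cite{hoffman}]
\label{prop-hoffman}
Every set $S \subseteq \mathbb{R}^d$ without accumulation points satisfies $H(S)=h(S)$.
\end{proposition}

For real $\alpha,\beta>1$, consider the \emph{exponential lattices}
\[L(\alpha,\beta)=\{\alpha^n \colon n \in \mathbb{N}_0\} \times \{\beta^n \colon n \in \mathbb{N}_0\} \quad\text{and}\quad L(\alpha)=L(\alpha,\alpha).\]
We write $h(\alpha)=h(L(\alpha))$, $\varphi=\frac{1+\sqrt5}{2}$, and $r(\alpha)=\left\lceil\log_\alpha\left(\frac{\alpha}{\alpha-1}\right)\right\rceil$.

Dillon~\cite{dillon} asked for the value of $h(2)$.
Ambrus, Balko, Frankl, Jung, and Nasz\'odi~\cite{abfjn} answered his question by proving that $h(\alpha)=5$ for $\alpha \geq 2$, that $h(\alpha)=7$ for $\varphi \leq \alpha<2$, and that $h(\alpha) \leq 3r(\alpha)+3$ for $1<\alpha<\varphi$.
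They sort the edges of an empty polygon into four types, bound the number of edges of each type, and then examine which types can occur together.
They also determined when $h(L(\alpha,\beta))$ is finite, using continued fractions and one-sided best approximations.

The simplest earlier proof of the upper bound that we know is by Arun and Dillon~\cite{arunDillon}, who obtained $h(\alpha) \leq 2r(\alpha)+3$.
They give a geometric argument for polygons that have two vertices on a line of negative slope.
For the remaining polygons, they rely on the analysis of edges of positive slope from~\cite{abfjn}.

In this paper, we show that the second case is the first one in disguise, and we shorten the first case to two applications of an elementary lemma.

\section{Our results}

All the upper bounds on $h(\alpha)$ mentioned above follow from one inequality.

\begin{theorem}
\label{thm-upper}
Let $\alpha>1$, and let $s$ and $t$ be positive integers with $\alpha^{-s}+\alpha^{-t} \leq 1$.
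Then
\[h(\alpha) \leq 2(s+t)+1.\]
\end{theorem}

The pair $(s,t)=(1,1)$ is admissible for $\alpha \geq 2$, and $(2,1)$ is admissible for $\alpha \geq \varphi$.
The pairs $(r(\alpha),1)$ and $(\lceil\log_\alpha 2\rceil,\lceil\log_\alpha 2\rceil)$ are always admissible.
This gives the main theorem of~\cite{abfjn} in a stronger form.

\begin{corollary}
\label{cor-upper}
If $\alpha \geq 2$, then $h(\alpha) \leq 5$, and if $\alpha \geq \varphi$, then $h(\alpha) \leq 7$.
For all $\alpha>1$,
\[h(\alpha) \leq \min\bigl\{2r(\alpha)+3,\; 4\lceil\log_\alpha 2\rceil+1\bigr\}.\]
\end{corollary}

The first term of the minimum is the bound from~\cite{arunDillon}.
The second one appears to be new.
It shows that $h(1+\frac1x)=O(x)$ as $x \to \infty$, whereas the bounds in~\cite{abfjn,arunDillon} have order $x\log x$.
Such an improvement was asked for in~\cite[Problem~2]{arunDillon}.

To make the exact values self-contained, we also verify the lower bounds.
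Here the constructions are those of~\cite{abfjn}.

\begin{theorem}[\cite{abfjn}]
\label{thm-lower}
Every $\alpha>1$ satisfies $h(\alpha) \geq 5$ and $h(\alpha) \geq \lfloor(\alpha-1)^{-1/2}\rfloor$.
If $\varphi \leq \alpha<2$, then $h(\alpha) \geq 7$.
\end{theorem}

Thus the bounds $5$ and $7$ are attained on $[2,\infty)$ and $[\varphi,2)$, respectively.
Lastly, we reprove the characterization for two bases.

\begin{theorem}[\cite{abfjn}]
\label{thm-two}
Let $\alpha,\beta>1$.
If $\log_\alpha(\beta)$ is irrational, then $h(L(\alpha,\beta))=\infty$.
If $\beta=\alpha^{p/q}$ with $p,q \in \mathbb{N}$, then
\[\left\lfloor\frac{1}{pq}\left\lfloor(\alpha^{1/q}-1)^{-1/2}\right\rfloor\right\rfloor \leq h(L(\alpha,\beta)) \leq pq \cdot h(\alpha^p)<\infty.\]
\end{theorem}

The rational case is a quick reduction, which we take from~\cite{abfjn}.
The new part is the irrational case.
As in~\cite{abfjn}, we use lattice points near a line through the origin.
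However, we choose this line generically and work with the definition of $H(S)$, so we never need to put points in convex position.
The price is that our proof does not exhibit explicit empty polygons.

Besides Proposition~\ref{prop-hoffman}, the only tools we quote are the first Borel--Cantelli lemma and Kronecker's theorem in dimension one.
Both are used only in Section~\ref{sec-infinite}.

\subsubsection*{Open problems}

The order of $h(1+\frac1x)$ is now known to lie between $\sqrt{x}$ and $x$, and it would be good to determine it.
We also do not address the question from~\cite{abfjn} of whether $\{\alpha^n \colon n \in \mathbb{N}_0\}^d$ has a finite Helly number for $d \geq 3$.

\section{Proof of Theorem~\ref{thm-upper}}

We denote the coordinates of a point $v$ by $x(v)$ and $y(v)$.
The \emph{quadrants at $z$} are the four closed regions cut out by the horizontal and the vertical line through $z$.
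We use the following standard observation.

\begin{lemma}
\label{lem-quadrants}
Let $a,b,v$ be vertices of a polygon that is empty in $S \subseteq \mathbb{R}^2$, and let $z \in S$.
If the triangle $abv$ meets all four quadrants at $z$, then $z \in \{a,b,v\}$.
\end{lemma}
\begin{proof}
Every closed halfplane with $z$ on its boundary contains a quadrant at $z$, so no line strictly separates $z$ from the triangle.
Hence $z$ lies in the triangle.
By emptiness, $z$ is a vertex of the polygon, and so it is one of $a,b,v$.
\end{proof}

The idea of taking an extremal pair of vertices $a,b$ on a line of negative slope, and confining the other vertices by lattice points below $ab$, is due to Arun and Dillon~\cite{arunDillon}.
Step~1 below makes it apply to every polygon, and Steps~2 and~3 replace their analysis of regions.

\begin{proof}[Proof of Theorem~\ref{thm-upper}]
Let $\Lambda=\{\alpha^n \colon n \in \mathbb{Z}\}^2$.
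Since $L(\alpha)=\Lambda \cap [1,\infty)^2$, a polygon that is empty in $L(\alpha)$ is empty in $\Lambda$.
So let $P$ be empty in $\Lambda$.
We may assume that $P$ has at least five vertices.
Note that no line contains more than two of them.

The maps
\[(x,y) \mapsto (\alpha^ix,\alpha^jy) \;\;(i,j \in \mathbb{Z}), \qquad (x,y) \mapsto (y,x), \qquad \sigma(x,y)=\left(\frac1x,\frac yx\right)\]
are projective transformations that permute $(0,\infty)^2$ and permute $\Lambda$.
They send segments in $(0,\infty)^2$ to segments, so we may replace $P$ by its image under any of them.
Call a pair $(a,b)$ of vertices \emph{descending} if $x(a)<x(b)$ and $y(a)>y(b)$.

\medskip\noindent
\emph{Step 1: we may assume that $P$ has a descending pair.}
Take any vertex.
The horizontal line, the vertical line, and the line to the origin through it contain at most three further vertices in total.
Hence there are vertices $a$ and $b$ that differ in each of $x$, $y$, and $y/x$, say with $x(a)<x(b)$.
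If $(a,b)$ is not descending, then $y(a)<y(b)$.
After swapping the coordinates if necessary, $y/x$ is also smaller at $a$ than at $b$.
Then $(\sigma(b),\sigma(a))$ is a descending pair of $\sigma(P)$.

\medskip\noindent
\emph{Step 2: $P$ lies in the bounding box of a descending pair.}
Choose a descending pair $(a,b)$ whose axis-parallel bounding box $B$ has the largest area.
Let $v$ be another vertex, and let $m \in \Lambda \cap B$ be the coordinatewise median of $a,b,v$.
Each closed halfplane bounded by the horizontal or the vertical line through $m$ contains at least two of these three points, so each quadrant at $m$ contains at least one.
By Lemma~\ref{lem-quadrants}, $m \in \{a,b,v\}$.
If $m=a$, then $x(v) \leq x(a)$ and $y(v) \geq y(a)$, so $(v,b)$ is a descending pair with a larger box.
Likewise, $m=b$ is impossible.
Thus $v=m \in B$.

\medskip\noindent
\emph{Step 3: all vertices but at most one lie on $s+t$ lines.}
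Scale the axes so that $x(b)=y(a)=1$, and put $g=(\alpha^{-s},\alpha^{-t}) \in \Lambda$; see Figure~\ref{fig-proof}.
Suppose that a vertex $v$ lies in the lower left quadrant at $g$.
As $v \in B$, the point $a$ lies in the upper left quadrant at $g$, and $b$ lies in the lower right one.
The upper right quadrant contains the point $\alpha^{-t}a+(1-\alpha^{-t})b$, whose coordinates are at least $1-\alpha^{-t} \geq \alpha^{-s}$ and $\alpha^{-t}$, respectively.
Since $g \neq a,b$, Lemma~\ref{lem-quadrants} gives $v=g$.

Therefore every vertex other than $g$ satisfies $\alpha^{-s}<x \leq 1$ or $\alpha^{-t}<y \leq 1$.
It thus lies in one of $s$ columns or $t$ rows of $\Lambda$.
Each of these lines contains at most two vertices, so $P$ has at most $2(s+t)+1$ vertices.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=5.5]
\fill[gray!20] (0.132,0.132) rectangle (0.444,0.444);
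\foreach \u in {0.132,0.198,0.296,0.444}{
  \draw[gray!60] (\u,0.132) -- (\u,1);
  \draw[gray!60] (0.132,\u) -- (1,\u);}
\foreach \u in {0.667,1}{
  \draw[very thick] (\u,0.132) -- (\u,1);
  \draw[very thick] (0.132,\u) -- (1,\u);}
\draw[dashed] (0.132,1) -- (1,0.132) -- (0.296,0.198) -- cycle;
\fill (0.132,1) circle (0.012) node[above left] {$a$};
\fill (1,0.132) circle (0.012) node[below right] {$b$};
\fill (0.296,0.198) circle (0.012) node[above left] {$v$};
\fill (0.444,0.444) circle (0.012) node[above right] {$g$};
\end{tikzpicture}
\caption{Step~3 for $\alpha=3/2$ and $s=t=2$. A vertex $v \neq g$ in the shaded region would trap $g$ in the triangle $abv$. The lattice points of $B$ outside this region lie on the thick lines.}
\label{fig-proof}
\end{figure}

\section{Proof of Theorem~\ref{thm-lower}}

Each of the three bounds comes from one polygon of~\cite{abfjn}.

\begin{proposition}
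For all $\alpha>1$, there is an empty pentagon in $L(\alpha)$.
\end{proposition}
\begin{proof}
Take the pentagon with vertices $(1,\alpha^2)$, $(\alpha,\alpha^2)$, $(\alpha^2,\alpha)$, $(\alpha^2,1)$, and $(\alpha,\alpha)$.
It is convex, lies in $[1,\alpha^2]^2$, and satisfies $xy \geq \alpha^2$ and $x+y \leq \alpha+\alpha^2$.
Each of the other four lattice points of this square violates one of the two inequalities.
\end{proof}

\begin{proposition}
For $\varphi \leq \alpha<2$, there is an empty heptagon in $L(\alpha)$.
\end{proposition}
\begin{proof}
Put $u=1/\alpha$, so that $u+u^2 \leq 1<2u$.
Let $\delta$ be a power of $u$ so small that $\delta<u^2$ and $1+\alpha\delta<2u$.
Consider the two chains
\[(\delta,1),(u^2,u),(u,u^2),(1,\delta) \quad\text{and}\quad (\delta,1),(\alpha\delta,1),(u,u),(1,\alpha\delta),(1,\delta),\]
both symmetric in the line $y=x$.
The first one starts with slopes $-\frac{1-u}{u^2-\delta}<-1$ and $-1$.
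The second one starts with slopes $0$ and $-\frac{1-u}{u-\alpha\delta} \in (-1,0)$.
So they bound a convex heptagon.
Its top and right sides join consecutive points of $\Lambda$.
Any other point of $\Lambda$ in it has $x,y \leq u$ and $x+y \geq u+u^2$, so it is $(u,u)$, $(u^2,u)$, or $(u,u^2)$.
Scaling by $1/\delta$ gives an empty heptagon in $L(\alpha)$.
\end{proof}

\begin{proposition}
\label{prop-hyperbola}
If $m$ is an integer with $2 \leq m \leq (\alpha-1)^{-1/2}$, then the points $(\alpha^i,\alpha^{m-i})$, $0 \leq i \leq m$, are the vertices of an empty polygon in $L(\alpha)$.
\end{proposition}
\begin{proof}
Put $\varepsilon=\sqrt{\alpha-1} \leq \frac12$ and $T=\alpha^m$.
Then $1<T \leq e^{m\varepsilon^2} \leq e^\varepsilon<1+2\varepsilon$.
The given points lie on the boundary of the strictly convex region $\{x>0,\ xy \geq T\}$, and they satisfy $x+y \leq 1+T$.
So all of them are vertices of their convex hull, and every other point of the hull has
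\[T<xy \leq \frac{(1+T)^2}{4}=T+\frac{(T-1)^2}{4}<T+\varepsilon^2<\alpha T.\]
Such a point is not in $L(\alpha)$, because there $xy$ is an integer power of $\alpha$.
\end{proof}

Theorem~\ref{thm-lower} follows, as its second bound is implied by the first unless we can take $m=\lfloor(\alpha-1)^{-1/2}\rfloor$ in Proposition~\ref{prop-hyperbola}.

\section{Proof of Theorem~\ref{thm-two}}

For the two finite bounds, let $\beta=\alpha^{p/q}$.
We use the fact that any three or more vertices of a polygon that is empty in $S$ span a polygon that is empty in every subset of $S$ containing them.

\subsection{Finite upper bound}

Since $\alpha^p=\beta^q$, the set $L(\alpha,\beta)$ is the union of the $pq$ images of $L(\alpha^p)$ under the maps $(x,y) \mapsto (\alpha^ix,\beta^jy)$ with $0 \leq i<p$ and $0 \leq j<q$.
An empty polygon has at most $h(\alpha^p)$ vertices in each image, and $h(\alpha^p)$ is finite by Corollary~\ref{cor-upper}.

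\subsection{Finite lower bound}

Put $\gamma=\alpha^{1/q}$, so that $L(\alpha,\beta)=L(\gamma^q,\gamma^p) \subseteq L(\gamma)$.
Let $n$ be the claimed lower bound, which we may assume to be at least $2$.
Apply Proposition~\ref{prop-hyperbola} to $L(\gamma)$ with $m=pqn$.
The $n+1$ vertices $(\gamma^i,\gamma^{m-i})$ with $i$ divisible by $pq$ belong to $L(\alpha,\beta)$, and so they span an empty polygon there.

\subsection{Infinite lower bound}
\label{sec-infinite}

We first show that a Helly number is infinite if the points below some line approach its direction while moving away from the line itself.
This criterion was suggested by Averkov's work~\cite{averkov} relating $H(S)$ to the number of facets of maximal $S$-free convex sets, but the proof is direct.

\begin{lemma}
\label{lem-criterion}
Let $S \subseteq (0,\infty)^2$, let $c>0$, and put $w(x,y)=cx-y$.
Assume that
\begin{enumerate}
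\item[\textup{(i)}] for every $M>0$, only finitely many points of $S$ satisfy $0<w \leq M$, and
\item[\textup{(ii)}] for every $\varepsilon>0$, infinitely many points of $S$ satisfy $0<w \leq \varepsilon x$.
\end{enumerate}
Then $H(S)=\infty$.
\end{lemma}
\begin{proof}
Put $M_0=0$.
For $i=1,2,\dots$, use (i) and (ii) to pick $v_i \in S$ with
\[w(v_i)>M_{i-1} \quad\text{and}\quad w(v_i) \leq \varepsilon_j\,x(v_i) \text{ for all } 1 \leq j<i.\]
Put $M_i=w(v_i)$, and then pick $\varepsilon_i>0$ so small that the halfplane
\[C_i=\{w \leq M_{i-1}+\varepsilon_ix\}\]
misses the finitely many points of $S$ with $M_{i-1}<w \leq M_i$.

The halfplane $C_i$ contains $v_j$ for $j<i$, because $w(v_j) \leq M_{i-1}$.
It also contains $v_j$ for $j>i$, because $w(v_j) \leq \varepsilon_i\,x(v_j)$.
Now fix $k \geq 2$ and consider the convex sets $C_i \cap \{0<w \leq M_k\}$ for $1 \leq i \leq k$.
All of them except the $j$th contain $v_j$.
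Yet no point of $S$ is common to all $k$ sets, as it would satisfy $M_{i-1}<w \leq M_i$ for some $i$ and so lie outside $C_i$.
Hence $H(S) \geq k$ for every $k$.
\end{proof}

Let $\theta=\log_\alpha(\beta)$ be irrational and let $S=L(\alpha,\beta)$.
We check that almost every $c \in [1,2]$ satisfies both conditions.

For (i), fix $M \in \mathbb{N}$.
Given $(x,y) \in S$, the values $c \in [1,2]$ with $0<cx-y \leq M$ form an interval of length at most $M/x$, which is empty unless $y<2x$.
The total length of these intervals is at most
\[\sum_{(x,y) \in S,\; y<2x}\frac Mx \;\leq\; \sum_{(x,y) \in S}\frac{\sqrt2\,M}{\sqrt{xy}} \;=\; \sqrt2\,M\sum_{m,n \geq 0}\alpha^{-m/2}\beta^{-n/2}<\infty.\]
By the Borel--Cantelli lemma, almost every $c$ lies in only finitely many of them.
There are countably many $M \in \mathbb{N}$, so (i) holds for almost every $c \in [1,2]$.

For (ii), recall Kronecker's theorem: for every $n_0$, the fractional parts of $n\theta$ with $n \geq n_0$ are dense in $[0,1]$.
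It implies that the numbers $n\theta-m$ with $m,n \in \mathbb{N}_0$ are dense in $\mathbb{R}$.
Hence the ratios $y/x=\alpha^{n\theta-m}$ of the points $(\alpha^m,\beta^n) \in S$ are dense in $(0,\infty)$.
So infinitely many points of $S$ have $c-\varepsilon \leq y/x<c$, which is (ii).

Lemma~\ref{lem-criterion} and Proposition~\ref{prop-hoffman} now give $h(L(\alpha,\beta))=H(L(\alpha,\beta))=\infty$.
This completes the proof of Theorem~\ref{thm-two}.\qed

\end{document}
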